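# Convex permutation invariant tensor models at all couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian tensor models with permutation symmetry $S_D$ can be solved by linear algebra in a space whose size does not depend on $D$. We extend this to interacting models. For tensors of any rank and any invariant action that is a convex polynomial, we construct a sequence of finite convex minimisation problems. Their unknowns are labelled by graphs, and $D$ enters only as a parameter. The problem at level $L$ gives the free energy and the two-point function with an error per tensor component of at most $CL^{-c}$. The constants depend only on the degree of the action, and for quadratic actions the first level is exact. We deduce that every such model, with any scaling of its couplings by rational powers of $D$, has a non-perturbative large $D$ free energy. Observables controlled by the action converge and factorise.

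## 1 Introduction

Random matrix theory owes much of its power to symmetry. A continuous symmetry reduces a one-matrix integral to an integral over eigenvalues, and interacting models can then be solved at large matrix size [7]. Tensor models have no such reduction, although for quartic melonic interactions their large size expansion has been established beyond perturbation theory [8].

Matrix models with the smaller symmetry of permutations were introduced to describe data whose index labels carry no meaning [2, 3]. A recent review is [4]. Barnes, Padellaro and Ramgoolam [1] carried the construction over to three-index tensors. They showed that the general $S_D$-invariant Gaussian action has 5 linear and 117 quadratic couplings, and that its connected two-point function is

$$\langle \Phi_I\Phi_J\rangle_{\rm conn}=\sum_{\Lambda,\alpha,\beta}(g_\Lambda^{-1})_{\alpha\beta}\,Q^{\Lambda,\alpha\beta}_{I;J}. \tag{1.1}$$

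Here $\Lambda$ labels irreducible representations of $S_D$, the $g_\Lambda$ are matrices of couplings, and the $Q^{\Lambda,\alpha\beta}$ are matrix units of a partition algebra. Their algorithm treats all $D\ge6$ at once, in a space of fixed dimension. Related constructions of matrix units appear in [5, 6]. This method requires a quadratic action.

We replace the quadratic action by an arbitrary invariant convex polynomial, and the rank three by an arbitrary rank. Theorem 1 shows that a computation whose size is independent of $D$ still gives the free energy and the two-point function, to any prescribed accuracy per component. There is no small coupling assumption, no bound on the Hessian, and no assumption on how the couplings scale. Theorem 2 deduces the existence of the large $D$ limit.

The closest earlier results concern convex multi-matrix models with unitary symmetry. Their large size limit was obtained by Guionnet and Shlyakhtenko [9], Dabrowski [10] and Jekel [11], under quantitative convexity and regularity hypotheses. Stochastic control is central to [10] and to the work of Gangbo, Jekel, Nam and Palmer [12]. These papers use free probability to describe the limit, and we know of no counterpart for general permutation invariant tensors. Montanari and Ren [13] use polynomial approximations of Langevin dynamics to study Ising free energies. Levin and Chandrasekaran [14] study symmetric convex programs whose size is independent of dimension.

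Our variational problem is a discrete version of the Boué–Dupuis formula [15, 16]. Our truncation argument adapts the semigroup method of Kato and Pisier [17, 18], as used by Mendel and Naor [19] and by Eskenazis and Ivanisvili [20]. The main new step is to run this method in a norm built from the action itself. The convexity constants of that norm depend only on the degree, which removes all dependence on $D$ and on the couplings.

In section 2 we define the models and the variational problems, and state Theorem 1. Section 3 proves it, gives the construction for all $D$, and ends with an example. Section 4 treats the large $D$ limit. Section 5 summarises the results and their limitations. The truncation lemma is proved in appendix A.

## 2 Permutation invariant convex tensor model

In this section we attach a Gaussian model to each convex action, and then correct it by polynomials in Gaussian tensors.

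### 2.1 Actions and observables

Let $\Phi_I$, $I\in\{1,\dots,D\}^k$, be a real tensor of rank $k$, on which $S_D$ acts by permuting the values of all indices. Put $n=D^k$, and write $|\cdot|$ for the Euclidean norm on $\mathbb R^n$.

For a set partition $\pi$ of some index positions, let $\delta_\pi$ equal one when the indices in each block agree, and zero otherwise. Orbits of $S_D$ on lists of indices are patterns of equalities, so the $\delta_\pi$ span the invariant tensors for every $D$. Invariant polynomials are therefore spanned by

$$\mathcal O_\pi(\Phi)=\sum_{I_1,\dots,I_l}\delta_\pi(I_1,\dots,I_l)\,\Phi_{I_1}\cdots\Phi_{I_l}.$$

For $k=3$ these are the coloured graph observables of [1].

A *convex model of degree $m\geq 2$* is an action $\mathcal S=\sum_\pi t_\pi\mathcal O_\pi$ that is convex, has degree at most $m$, and satisfies

$$Z=\int d\Phi\,e^{-\mathcal S(\Phi)}<\infty .$$

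Brackets $\langle\cdot\rangle$ denote expectations in the model, and $\mathbb E$ denotes other expectations.

A convex function with $Z<\infty$ grows at least linearly, so $\mathcal S$ attains its minimum $\mathcal S_{\min}$. It is also strictly convex, since a polynomial that is affine on a segment is affine on the whole line.

### 2.2 The Gaussian reference model

Let $\xi$ have independent standard Gaussian components. Over vectors $b$ and symmetric positive definite matrices $A$, minimise

$$\mathbb E\,\mathcal S(b+A\xi)-\log\det A. \tag{2.1}$$

This is the usual Gaussian variational approximation; see [22]. The function is strictly convex and diverges at infinity and at the boundary. Its minimiser is therefore unique, and hence invariant under $S_D$.

Put $M=\mathbb E\nabla^2\mathcal S(b+A\xi)$. By Gaussian integration by parts, stationarity in $A$ reads $MA+AM=2A^{-1}$, whose only solution is $M=A^{-2}$. So the minimiser is characterised by the gap equations

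$$\mathbb E\,\nabla\mathcal S(b+A\xi)=0,\qquad \mathbb E\,\nabla^2\mathcal S(b+A\xi)=A^{-2}. \tag{2.2}$$

From now on $(b,A)$ denotes this solution. For $k=3$, the law of $b+A\xi$ is one of the Gaussian models of [1].

### 2.3 The variational problem at level $L$

Let $\xi_1,\dots,\xi_L$ be independent standard Gaussian tensors. A *control of level $L$* is a list $u=(u_1,\dots,u_L)$, where $u_j$ is an $\mathbb R^n$-valued polynomial of degree at most $L$ in $\xi_1,\dots,\xi_{j-1}$. Put

$$\xi=\frac1{\sqrt L}\sum_j\xi_j,\qquad \bar u=\frac1L\sum_ju_j,\qquad X=\xi+\bar u,$$

and define

$$\mathcal F(u)=\mathbb E\Big[\mathcal S(b+AX)-\frac12|X|^2+\frac1{2L}\sum_j|u_j|^2\Big]-\log\det A-\frac n2\log2\pi. \tag{2.3}$$

The identity

$$-\frac12|X|^2+\frac1{2L}\sum_j|u_j|^2=-\frac12|\xi|^2-\xi\cdot\bar u+\frac1{2L}\sum_j|u_j-\bar u|^2 \tag{2.4}$$

shows that $\mathcal F$ is strictly convex. We show in section 3.2 that it attains its minimum $\mathcal F_L$. Write $\Phi_L=b+AX$ for the random tensor given by the minimiser.

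### 2.4 Free energy and two-point function

Let $G$ be the connected two-point function of the model, and $G_L$ the covariance of $\Phi_L$. Write $\|\cdot\|_1$ for the trace norm. Call a polynomial $\mathcal O$ *controlled with constant $K$* if, for all $\Phi$,

$$|\mathcal O(\Phi)|\le K\Big(1+\frac{\mathcal S(\Phi)-\mathcal S_{\min}}{D^k}\Big).$$

**Theorem 1.** *There are constants $C,c>0$, depending only on $m$, such that for all $k,D,L\ge1$ and every convex model of degree $m$,*

$$0\le\mathcal F_L+\log Z\le C D^kL^{-c}, \tag{2.5}$$

$$\|A^{-1}(G-G_L)A^{-1}\|_1\le CD^kL^{-c}, \tag{2.6}$$

$$|\langle\mathcal O\rangle-\mathbb E\,\mathcal O(\Phi_L)|\le CKL^{-c} \tag{2.7}$$

*for every $\mathcal O$ controlled with constant $K$. The problems (2.2) and (2.3) can be written with a number of unknowns depending only on $k$ and $L$, and with coefficients that are polynomials in $D$ and the couplings.*

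If $m=2$, then (2.2) gives $A^{-2}=g$, the minimiser is $u=0$, and all errors vanish. We recover (1.1).

In general $A$, $G$ and $G_L$ commute with $S_D$. They are therefore combinations of the $Q^{\Lambda,\alpha\beta}$, with coefficient matrices $A_\Lambda$, $G_\Lambda$ and $G_{L,\Lambda}$. In this representation basis (2.6) reads

$$\sum_\Lambda\frac{\dim V_\Lambda}{D^k}\,\big\|A_\Lambda^{-1}(G_\Lambda-G_{L,\Lambda})A_\Lambda^{-1}\big\|_1\le CL^{-c}. \tag{2.8}$$

There is also a bound in the tensor basis. Let $D\ge k$, and let $\mathcal I$ be the set of tuples with distinct entries. It is a single orbit, and $n/|\mathcal I|\le k^k/k!\le e^k$. Suppose $\nabla^2\mathcal S\ge\kappa>0$. Then $A^2\le\kappa^{-1}$ by (2.2), and

$$|G_{I;J}-(G_L)_{I;J}|\le Ce^k\kappa^{-1}L^{-c}\qquad(I,J\in\mathcal I). \tag{2.9}$$

Indeed, the operator $N=((G-G_L)^2)^{1/2}$ is invariant. The left side is thus at most $(N_{II}N_{JJ})^{1/2}\le\operatorname{tr}N/|\mathcal I|$.

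## 3 Computation of the two-point function for all $D$

This section proves Theorem 1. Throughout, $C$ and $c$ depend only on $m$, and $C_R$ may also depend on $R$. We repeatedly use the equivalence of norms on polynomials in one variable:

**(P)** If $p$ has degree at most $m$ and $|p|\le K$ on $[0,1]$, then all its coefficients are at most $CK$ in modulus.

### 3.1 A norm built from the action

Change variables by $\Phi=b+Ax$, and put

$$U(x)=\frac{\mathcal S(b+Ax)-\mathcal S_{\min}}{n}\ge0 .$$

The model becomes the probability measure $\mu\propto e^{-nU}dx$. We claim that

$$U(0)\le\mathbb E\,U(\xi)\le2,\qquad |x|^2\le Cn\,(1+U(x)). \tag{3.1}$$

Let $\Phi_*$ minimise $\mathcal S$, and compare $(b,A)$ with $((b+\Phi_*)/2,A/2)$ in (2.1). Convexity gives $\mathbb EU(\xi)\le\frac12\mathbb EU(\xi)+\log2$. Together with Jensen's inequality this proves the first claim.

For the second, let $p(t)=\mathbb EU(\xi+tx)$. By (2.2), $p'(0)=0$ and $p''(0)=|x|^2/n$. Since $p$ is convex and nonnegative, $0\le p\le p(1)$ on $[0,1]$. Thus (P) gives

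$$|x|^2/n\le Cp(1)\le C\big(U(2x)+\mathbb EU(2\xi)\big).$$

On $[0,1]$, the polynomial $U(tx)$ lies between $0$ and $2+U(x)$, and $\mathbb EU(t\xi)$ lies between $0$ and $2$. Applying (P) to both proves the claim.

Now define

$$W(x)=U(x)+U(-x)-2U(0),\qquad \|Y\|=\inf\{\lambda>0:\mathbb E\,W(Y/\lambda)\le1\},$$

for random vectors $Y$ with finite $m$-th moment. The polynomial $W$ is even and convex, and vanishes only at zero, so $\|\cdot\|$ is a norm. It depends only on the law of $Y$, and conditional expectations do not increase it. For $Y\ne0$ we have $\mathbb EW(Y/\|Y\|)=1$. Also $U\le W+4$, and $W\le C(1+U)$ by (P).

**Lemma 1.** *The following hold.*

*(a) $\|Y\|\le C(1+\mathbb EU(Y))$, $\;\mathbb EU(Y)\le C(1+\|Y\|)^m$, and $\mathbb E|Y|^2\le Cn\|Y\|^2$.*

*(b) If $f$ is a polynomial with $|f|\le K(1+U)$, and $\|Y\|,\|Y'\|\le R$, then*
$$|\mathbb Ef(Y)-\mathbb Ef(Y')|\le C_RK\|Y-Y'\|.$$

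*(c) If $f=U$ or $f=W$, and $\|Y\|,\|Y'\|\le R$, then*
$$\|Y-Y'\|^m\le C_R\,\Delta,\qquad \Delta=\mathbb E\Big[f(Y)+f(Y')-2f\Big(\frac{Y+Y'}2\Big)\Big].$$

*Proof.* (a) The first bound follows from $W\le C(1+U)$ and $W(x/\lambda)\le W(x)/\lambda$ for $\lambda\ge1$. For the second, apply (P) to $t\mapsto\mathbb EW(tY/\|Y\|)$. For the third, apply (3.1) to $Y/\|Y\|$.

(b) The growth bound forces $\deg f\le m$. Assume $Y\neq Y'$ and put $V=(Y'-Y)/\|Y'-Y\|$. By (a), the polynomial $t\mapsto\mathbb Ef(Y+tV)$ is bounded by $C_RK$ on $[0,1]$. Use (P), and evaluate at $t=\|Y'-Y\|\le2R$.

(c) We may assume $\Delta\le1$. Put $M=(Y+Y')/2$, $V=(Y-Y')/2$, and

$$q(t)=\mathbb E\big[f(M+tV)+f(M-tV)-2f(M)\big].$$

This polynomial is even and convex, with $q(0)=0$ and $q(1)=\Delta$. By (P), $q(t)\le C\Delta t^m$ for $t\ge1$. Take any $t\ge1$ with $\Delta t^m\le1$. Since $f\ge0$, we get $\mathbb Ef(M+tV)\le C_R$. Hence $\|M+tV\|\le C_R$, and so $t\|V\|\le C_R$. Choose $t=\Delta^{-1/m}$, or let $t\to\infty$ if $\Delta=0$. ∎

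In particular $\|\xi\|\le C$.

### 3.2 From relative entropy to correlators

Write $\mathrm{KL}$ for relative entropy. We use McCann's displacement convexity theorem [21]. It says that if two laws on $\mathbb R^n$ have finite second moments and finite differential entropy $h$, then their optimal coupling $(Y,Y')$ for the quadratic cost satisfies $h(\frac{Y+Y'}2)\ge\frac12h(Y)+\frac12h(Y')$.

**Lemma 2.** *Let $\nu$ have moments of all orders, and put $\epsilon=\mathrm{KL}(\nu|\mu)/n$. Then $\mathbb E_\nu U\le2\epsilon+2$. If $\epsilon\le R$, there is a coupling $Y\sim\nu$, $Y'\sim\mu$ with $\|Y-Y'\|\le C_R\,\epsilon^{1/m}$.*

*Proof.* If $U(x_*)=0$, then $U((x+x_*)/2)\le U(x)/2$. A change of variables gives $\mathbb E_\mu e^{nU/2}\le2^n$. The entropy inequality then gives

$$\tfrac n2\,\mathbb E_\nu U\le\mathrm{KL}(\nu|\mu)+n\log2 .$$

This proves the first claim, which also applies to $\nu=\mu$.

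For the second, take the optimal coupling. The relative entropy of a random vector with respect to $\mu$ is $n\mathbb EU-h$ plus a constant. By McCann's theorem, that of $(Y+Y')/2$ is at most $\frac n2(\epsilon-\Delta)$, with $\Delta$ as in Lemma 1(c) for $f=U$. It is nonnegative, so $\Delta\le\epsilon$. Now apply Lemma 1(a) and (c). ∎

Let $\gamma$ be the standard Gaussian measure, and put

$$J(u)=\mathbb E\Big[nU(X)-\frac12|X|^2+\frac1{2L}\sum_j|u_j|^2\Big],\qquad F=-\log\int e^{-nU}dx+\frac n2\log2\pi .$$

Then

$$\log Z=-\mathcal S_{\min}+\log\det A+\tfrac n2\log2\pi-F,\qquad \mathcal F(u)+\log Z=J(u)-F. \tag{3.2}$$

The map $(\xi_j)\mapsto(\xi_j+u_j/\sqrt L)$ is triangular, with unit Jacobian. Its image therefore has relative entropy $\frac1{2L}\sum_j\mathbb E|u_j|^2$ with respect to the standard Gaussian; the cross terms vanish by independence. Summing the components and dividing by $\sqrt L$ gives $X$, and cannot increase relative entropy. Since $\log(d\gamma/d\mu)=nU-\frac12|x|^2-F$, we obtain

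$$0\le\mathrm{KL}(\mathrm{law}\,X\,|\,\mu)\le J(u)-F. \tag{3.3}$$

An upper bound on $J(u)$ now bounds $\mathbb EU(X)$ by Lemma 2. It then bounds $\mathbb E|X|^2$ by (3.1), and finally $\sum_j\mathbb E|u_j|^2$. The space of controls is finite dimensional, so the minimum is attained.

### 3.3 Truncating the Hermite expansion

Consider $\mathbb R^n$-valued functions of finitely many standard Gaussian variables. Let $\Pi_j$ project onto Hermite polynomials of total degree $j$, and let $P_\rho=\sum_j\rho^j\Pi_j$ for $0\le\rho\le1$. Mehler's formula says that

$$(P_\rho Y)(\eta')=\mathbb E[Y(\eta)\,|\,\eta'],$$

where $\eta$ and $\eta'$ are standard Gaussian vectors with correlation $\rho$. Thus $P_\rho$ increases neither $\|Y\|$ nor $\mathbb EU(Y)$.

**Lemma 3.** *For each $L\ge1$ there are numbers $\rho,q_0,\dots,q_L\in[0,1]$ such that $T_L=\sum_{j\le L}q_j\Pi_j$ satisfies*

$$(1-\rho)+(1-q_1)\le CL^{-c},\qquad \|T_LY-P_\rho Y\|\le CL^{-c}\|Y\|$$

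*for every $Y$ with finite $m$-th moment.*

The proof is in appendix A. The constants do not depend on $n$ or on the number of Gaussian variables.

### 3.4 Construction of a polynomial control

We start from an exact control in continuous time, discretise it, and then truncate it.

**The exact control.** Let $x_t=tx_1+\beta_t$ for $0\le t\le1$, where $x_1\sim\mu$ and $\beta$ is an independent standard Brownian bridge. Föllmer's theorem [16, Theorem 2 and Lemma 10] gives an adapted process $w$ and a Brownian motion $B$, both for the filtration of $x$, such that

$$x_t=B_t+\int_0^tw_s\,ds,\qquad \frac12\,\mathbb E\int_0^1|w_s|^2ds=\mathrm{KL}(\mu|\gamma).$$

Equivalently,

$$F=\mathbb E\Big[nU(x_1)-\frac12|x_1|^2+\frac12\int_0^1|w_s|^2ds\Big]. \tag{3.4}$$

By Lemmas 1 and 2, $\|x_1\|\le C$.

**Discretisation.** Put $\tau=1/L$. Let $v_t=w_{t-\tau}$ for $t\ge\tau$ and $v_t=0$ otherwise, and set $\bar v=\int_0^1v_t\,dt=x_{1-\tau}-B_{1-\tau}$. Then

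$$x_1-(B_1+\bar v)=\tau x_1-\beta_{1-\tau}-(B_1-B_{1-\tau}).$$

The last two terms are centred Gaussian vectors with covariance at most $\tau$ times the identity. The right side therefore has norm at most $C\sqrt\tau$. Apply Lemma 1(b) to $f=U-|x|^2/2n$, which is allowed by (3.1). Since $\int|v|^2\le\int|w|^2$, equation (3.4) gives

$$\mathbb E\Big[nU(B_1+\bar v)-\frac12|B_1|^2-B_1\cdot\bar v+\frac12\int_0^1|v_t-\bar v|^2dt\Big]\le F+Cn\sqrt\tau. \tag{3.5}$$

Here we have rearranged the quadratic terms as in (2.4).

Set $\xi_j=\sqrt L\,(B_{j\tau}-B_{(j-1)\tau})$, so that $\xi=B_1$, and define

$$u'_j=\mathbb E\Big[L\int_{(j-1)\tau}^{j\tau}v_t\,dt\ \Big|\ \xi_1,\dots,\xi_L\Big].$$

The integral is determined by time $(j-1)\tau$, and $\xi_j,\dots,\xi_L$ are independent of the past at that time. So $u'_j$ depends only on $\xi_1,\dots,\xi_{j-1}$. Moreover $\bar u'=\mathbb E[\bar v\,|\,\xi_1,\dots,\xi_L]$ has all moments, and $\|\bar u'\|\le C$.

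The formula for $J$ makes sense for $u'$, although $u'$ need not be polynomial. Jensen's inequality applied to (3.5) gives

$$J(u')\le F+CnL^{-1/2}. \tag{3.6}$$

**Truncation.** Put $u_j=T_Lu_j'$. Hermite projections introduce no new variables, so $u$ is a control of level $L$. We compare $J(u)$ with $J(u')$ term by term, using (2.4).

Since $0\le q_j\le1$, the operator $T_L$ is a contraction on $L^2$. Hence $\mathbb E|u_j-\bar u|^2\le\mathbb E|u_j'-\bar u'|^2$.

Since $\xi$ has Hermite degree one, $\mathbb E\,\xi\cdot\bar u=q_1\mathbb E\,\xi\cdot\bar u'$. By Lemma 1(a), this differs from $\mathbb E\,\xi\cdot\bar u'$ by at most $CnL^{-c}$.

Finally, with $X'=\xi+\bar u'$ we have

$$X-P_\rho X'=(1-\rho)\xi+(T_L-P_\rho)\bar u' .$$

By Lemma 3 this has norm at most $CL^{-c}$. Lemma 1(b) then gives

$$\mathbb EU(X)\le\mathbb EU(P_\rho X')+CL^{-c}\le\mathbb EU(X')+CL^{-c}.$$

Together with (3.6), these estimates give $J(u)\le F+CnL^{-c}$. In view of (3.2) and (3.3), this proves (2.5).

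Now let $X$ come from the minimiser. By (3.3) and Lemma 2, it can be coupled to $Y\sim\mu$ so that, after decreasing $c$,

$$\|X-Y\|\le CL^{-c},\qquad\|X\|,\|Y\|\le C .$$

Lemma 1(b) gives (2.7). The trace norm of a rank one matrix $xy^T$ is $|x||y|$, so Cauchy–Schwarz gives

$$\|\mathrm{Cov}X-\mathrm{Cov}Y\|_1\le(\mathbb E|X-Y|^2)^{1/2}\big((\mathbb E|X|^2)^{1/2}+(\mathbb E|Y|^2)^{1/2}\big)\le CnL^{-c}.$$

This is (2.6).

### 3.5 Reduction to graphs

We now use the symmetry. By invariance, $b$ and $A$ are combinations of the $\delta_\pi$ on $k$ and $2k$ positions respectively. In particular, $A$ is represented by an element of the partition algebra.

The function $\mathcal F$ is unchanged when every $u_j$ is replaced by $\sigma u_j(\sigma^{-1}\,\cdot)$, for $\sigma\in S_D$. Its unique minimiser is therefore equivariant, and has the form

$$(u_j)_I=\sum_{l\le L}\ \sum_{a_1,\dots,a_l<j}\ \sum_\pi z_{j,a,\pi}\sum_{I_1,\dots,I_l}\delta_\pi(I,I_1,\dots,I_l)\,(\xi_{a_1})_{I_1}\cdots(\xi_{a_l})_{I_l}. \tag{3.7}$$

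Each term is a graph with one output vertex and $l$ labelled input vertices. The number of coefficients $z$ is at most $L\sum_{l\le L}L^l\,\mathrm{Bell}(k(l+1))$. For small $D$ the coefficients need not be unique, but the control is.

Substitute (3.7) into (2.3) and apply Wick's theorem. Each term becomes a complete contraction of Kronecker deltas, which equals $D$ raised to its number of connected components. The expectation in (2.3) is thus a polynomial in $D$, the couplings, the coordinates of $b$ and $A$, and $z$.

The same holds for $\mathbb E\,\mathcal O_\pi(\Phi_L)$ and for the coefficients of $G_L$ along the $\delta_\pi$. Any equation between invariant tensors can be expressed by setting the squared norm of the difference to zero, which is again such a polynomial. This covers (2.2), with its second equation multiplied by $A^2$. The proof of Theorem 1 is complete. ∎

### 3.6 An example

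For $k=3$, let $\Phi^{(s,i)}$ be the $D\times D$ matrix obtained by setting the $s$-th index equal to $i$. Take any positive definite Gaussian action $\mathcal S_{\rm Gauss}$ of [1], and $\lambda_0,\dots,\lambda_3\ge0$. Put

$$\mathcal S=\mathcal S_{\rm Gauss}+\frac{\lambda_0}4\sum_I\Phi_I^4+\sum_{s=1}^3\frac{\lambda_s}{4D}\sum_{i=1}^D\operatorname{tr}\big[(\Phi^{(s,i)}\Phi^{(s,i)T})^2\big]. \tag{3.8}$$

Each trace is the fourth power of a Schatten norm, so this is a convex model of degree four.

Suppose $\mathcal S_{\rm Gauss}=\frac12|\Phi|^2$. Sign changes of slices and independent permutations of the three indices are then symmetries. They force $b=0$ and $A=a\,\mathrm{Id}$. A standard Gaussian matrix satisfies $\mathbb E\operatorname{tr}[(MM^T)^2]=2D^3+D^2$, so the gap equation is

$$a^2+\big[3\lambda_0+(2+D^{-1})(\lambda_1+\lambda_2+\lambda_3)\big]a^4=1 .$$

With only $\lambda_0>0$, the components are independent and non-Gaussian. With only $\lambda_1>0$, the model consists of $D$ independent quartic matrix models in the planar scaling. Thus the corrections to the reference model need not vanish at large $D$. For general couplings, three crossing families of planar interactions are coupled to each other and to the 117 quadratic terms.

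## 4 The large $D$ limit

In this section we show that each level has a limit as $D\to\infty$. The uniform bounds of Theorem 1 then transfer this limit to the model.

A *family* is a finite sum $\sum_\pi t_\pi(D)\mathcal O_\pi$ whose coefficients are semialgebraic functions of $D$. This allows rational functions, roots and rational powers of $D$.

**Theorem 2.** *Let $\mathcal S$ be a family that defines a convex model of degree $m$ for all large integers $D$.*

*(i) There are constants $f_0,f_1$ such that*
$$\log Z+\mathcal S_{\min}=f_0D^k\log D+f_1D^k+o(D^k).$$

*(ii) If a family $\mathcal O$ is controlled with a constant independent of $D$, then $\langle\mathcal O\rangle$ converges. Any $r$ such families satisfy*
$$\langle\mathcal O^{(1)}\cdots\mathcal O^{(r)}\rangle=\langle\mathcal O^{(1)}\rangle\cdots\langle\mathcal O^{(r)}\rangle+O(D^{-2k/m}).$$

*(iii) Suppose $\nabla^2\mathcal S\ge\kappa>0$ for all large $D$. Fix tuples $I_1,\dots,I_r$, each having distinct entries; different tuples may overlap. Then $\big\langle\prod_j(\Phi_{I_j}-\langle\Phi_{I_j}\rangle)\big\rangle$ converges.*

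The theorem applies to (3.8) for all fixed $\lambda_s\ge0$, with any semialgebraic choice of the Gaussian couplings.

### 4.1 Dependence on $D$

We use two standard facts [23]. First, a set defined by polynomial conditions and quantifiers over real variables is semialgebraic. Second, a semialgebraic function on a half-line has a Puiseux expansion at infinity. In particular, if such a function is bounded, it equals a constant plus $O(D^{-\delta})$ for some $\delta>0$.

The matrix $A$ lies in an algebra of dimension at most $\mathrm{Bell}(2k)$. Its spectral decomposition can therefore be written

$$A=\sum_{i=1}^pa_iE_i,\qquad 0<a_1<\dots<a_p,\qquad p\le\mathrm{Bell}(2k).$$

The $E_i$ are nonzero, mutually orthogonal projections in that algebra, with sum the identity.

By section 3.5, this decomposition, the gap equations and the minimality of $z$ are expressed by polynomial conditions and quantifiers in a fixed number of variables. The same holds for $\mathcal S_{\min}$, since the minimiser of $\mathcal S$ is invariant. These formulas make sense for real $D$, and are correct for integer $D$.

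A semialgebraic subset of $\mathbb R$ containing infinitely many positive integers contains a half-line. Hence $p$ is eventually constant, and each uniquely specified number agrees at large integers with a semialgebraic function of $D$. For fixed $L$, this applies to $a_i$, $\operatorname{tr}E_i$, $\min J$ and $\mathbb E\,\mathcal O(\Phi_L)$. It also applies to the common value $b_0$ of the components $b_I$ with $I\in\mathcal I$.

### 4.2 Free energy

We have $\min J\le J(0)\le2n$ by (3.1). We also have $\min J\ge F\ge-Cn$, by (3.3), (3.4) and Lemma 1(a). So $n^{-1}\min J$ is bounded and semialgebraic, and therefore converges for each $L$. It lies within $CL^{-c}$ of $F/n$ for every $D$. Consequently $F/n$ is a Cauchy sequence.

Next,

$$n^{-1}\log\det A=\sum_i\frac{\operatorname{tr}E_i}{n}\log a_i .$$

Each ratio lies in $[0,1]$, so it is a constant plus $O(D^{-\delta})$. Each $\log a_i$ is an affine function of $\log D$ plus $o(1)$. Part (i) now follows from (3.2).

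### 4.3 Observables and factorisation

For each $L$, the function $\mathbb E\,\mathcal O(\Phi_L)$ is bounded and semialgebraic, so it converges. By (2.7), $\langle\mathcal O\rangle$ converges too.

For factorisation we use Marton's argument [24]. Suppose the event $\mathcal O-\langle\mathcal O\rangle>t$ has probability $e^{-n\epsilon}$. Let $\nu$ be $\mu$ conditioned on this event, so that $\mathrm{KL}(\nu|\mu)=n\epsilon$.

If $\epsilon\le1$, Lemmas 1(b) and 2 give $t\le CK\epsilon^{1/m}$. If $\epsilon>1$, the first part of Lemma 2 gives $t\le CK\epsilon$. The same argument applies to $-\mathcal O$, so

$$\mathbb P\big(|\mathcal O-\langle\mathcal O\rangle|>t\big)\le2\exp\big(-cn\min\{(t/K)^m,\,t/K\}\big).$$

Every fixed $L^r$ norm of $\mathcal O-\langle\mathcal O\rangle$ is therefore $O(n^{-1/m})$. Expand the product in (ii) about the means. The terms linear in the fluctuations have mean zero, and Hölder's inequality bounds the rest by $O(n^{-2/m})$. This proves (ii).

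### 4.4 Correlators in the tensor basis

High moments need not be controlled by the action. We therefore add a small interaction that controls them, and then remove it. Constants in this subsection may also depend on $k$, $r$ and $\kappa$.

For $I\in\mathcal I$ put $y_I=\Phi_I-b_0$. Since $A^2\le\kappa^{-1}$, invariance and Lemmas 1 and 2 give $\langle y_I^2\rangle\le C$. Borell's lemma [25] bounds every $L^p$ norm of a linear function under a log-concave law by a constant, depending only on $p$, times its $L^2$ norm. Hence

$$H=\sum_{I\in\mathcal I}y_I^{2r}\qquad\text{satisfies}\qquad\langle H\rangle\le Cn .$$

For $0<\eta\le1$, let $\mu_\eta$ be the model with action $\mathcal S_\eta=\mathcal S+\eta H$, written in the same variable $x$. Jensen's inequality gives

$$0\le\mathrm{KL}(\mu_\eta|\mu)\le\eta\big(\langle H\rangle-\langle H\rangle_\eta\big).$$

Thus $\langle H\rangle_\eta\le Cn$ and $\mathrm{KL}(\mu_\eta|\mu)\le C\eta n$. By Lemmas 1(a) and 2, the two models can be coupled so that

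$$|\mathcal I|^{-1}\sum_{I\in\mathcal I}\mathbb E\,(y_I-y_I')^2\le C\eta^{2/m}.$$

Define

$$\mathcal O=\frac1{D!}\sum_{\sigma\in S_D}\prod_{j=1}^ry_{\sigma(I_j)},$$

so that $\langle\mathcal O\rangle=\langle\prod_jy_{I_j}\rangle$. Replace the factors one at a time and apply Hölder's inequality, using the bounds on $\langle H\rangle$ and $\langle H\rangle_\eta$. This gives

$$|\langle\mathcal O\rangle-\langle\mathcal O\rangle_\eta|\le C\eta^{1/m}, \tag{4.1}$$

uniformly in $D$.

Sums over distinct indices are combinations of the $\mathcal O_\pi$, by Möbius inversion. Since $b_0$ is semialgebraic, both $\mathcal O$ and $\mathcal S_\eta$ are families. Moreover $|\mathcal O|\le1+H/|\mathcal I|$. By (3.1), $\min\mathcal S_\eta\le\mathcal S(b)\le\mathcal S_{\min}+2n$, and so

$$\eta H\le\mathcal S_\eta-\min\mathcal S_\eta+2n .$$

Thus $\mathcal O$ is controlled by the convex action $\mathcal S_\eta$, with a constant independent of $D$. By (ii), $\langle\mathcal O\rangle_\eta$ converges for each $\eta$. By (4.1), $\langle\mathcal O\rangle$ converges. Centred correlators are polynomials in these moments, which proves (iii). ∎

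## 5 Summary and Outlook

We extended the computation of [1] from Gaussian models of rank three to convex polynomial models of every rank. A finite convex problem, with unknowns labelled by graphs, approximates the free energy and two-point function uniformly in $D$ and in the couplings. Its dependence on $D$ is semialgebraic, and this gives the large $D$ limit without first identifying a limiting algebra or a class of dominant Feynman diagrams.

For interacting actions the result is a convergent scheme rather than a closed formula. The exponent $c$ given by the proof is very small, and the number of graphs grows rapidly with $L$. We make no claim of numerical efficiency.

The bound (2.8) covers every representation at fixed $D$, but it is uniform in $D$ only when $\dim V_\Lambda$ is of order $D^k$. For $k=3$ these representations are $[D-3,3]$, $[D-3,2,1]$ and $[D-3,1,1,1]$. Uniform control of the smaller representations, and of components with repeated indices, remains open. So does the treatment of non-convex actions.

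The factorisation in Theorem 2 concerns expectation values of controlled observables. It differs from the asymptotic orthogonality of normal ordered Gaussian observables proved in [26]. An interacting version of that property would require the fluctuations about the limit found here.

## Appendix A: Proof of Lemma 3

Polynomials are dense in $L^m$, and $\|\cdot\|$, $P_\rho$ and each $\Pi_j$ are continuous there. It therefore suffices to work on polynomials of degree at most $d$, with constants independent of $d$. On this finite dimensional space let $\mathcal N=\sum_jj\,\Pi_j$, so that $e^{-t\mathcal N}=P_{e^{-t}}$. Operator norms are taken with respect to $\|\cdot\|$.

**Step 1: there is $\delta>0$, depending only on $m$, with $\|1-P_\rho\|\le2-\delta$.**

Suppose $\|Y\|=1$ and $\|Y-P_\rho Y\|\ge2-\delta$, where $\delta\le\frac12$. Let $\eta,\eta'$ have correlation $\sqrt\rho$, and put

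$$Y_1=Y(\eta),\qquad Y_2=\mathbb E[Y_1|\eta'] .$$

Then $\mathbb E[Y_1-Y_2|\eta]=(Y-P_\rho Y)(\eta)$, so $\|Y_1-Y_2\|\ge1$. Also

$$1\ge\|Y_2\|\ge\|P_\rho Y\|\ge1-\delta .$$

Lemma 1(b), applied to $W$ at $Y_2$ and $Y_2/\|Y_2\|$, gives $\mathbb EW(Y_2)\ge1-C\delta$. Conditioning on $\eta'$ gives $\mathbb EW(\frac{Y_1+Y_2}2)\ge\mathbb EW(Y_2)$. By Lemma 1(c),

$$1\le\|Y_1-Y_2\|^m\le C\big(1-\mathbb EW(Y_2)\big)\le C\delta .$$

This is impossible for small $\delta$.

**Step 2: bounds at complex times.**

Complexify the space using $\|Y+iY'\|=\max_\varphi\|Y\cos\varphi+Y'\sin\varphi\|$. This preserves the norms of real operators. By Step 1 and a Neumann series, $\|(1+e^{-t\mathcal N})^{-1}\|\le1/\delta$.

For real $\omega\ne0$ and $t=\pi/|\omega|$, we have

$$(\mathcal N+i\omega)\int_0^te^{-s(\mathcal N+i\omega)}ds=1+e^{-t\mathcal N}.$$

Hence $\|(\mathcal N+i\omega)^{-1}\|\le\pi/(\delta|\omega|)$. Another Neumann series gives

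$$\|(\zeta-\mathcal N)^{-1}\|\le\frac{2\pi}{\delta|\operatorname{Im}\zeta|}\qquad\text{when }|\operatorname{Re}\zeta|\le\frac{\delta}{2\pi}|\operatorname{Im}\zeta| .$$

For $\operatorname{Re}\zeta<0$, the Laplace transform of the semigroup gives the bound $1/|\operatorname{Re}\zeta|$. Define $\theta$ by $\tan2\theta=\delta/2\pi$. Together these bounds give $\|(\zeta-\mathcal N)^{-1}\|\le C/|\zeta|$ whenever $|\arg\zeta|\ge\frac\pi2-2\theta$.

For $t\ne0$ with $|\arg t|\le\theta$, write

$$e^{-t\mathcal N}=\frac1{2\pi i}\int e^{-t\zeta}(\zeta-\mathcal N)^{-1}d\zeta .$$

The contour is the boundary of $\{|\arg\zeta|<\frac\pi2-2\theta\}\cup\{|\zeta|<1/|t|\}$. On its two rays $|e^{-t\zeta}|\le e^{-|t\zeta|\sin\theta}$, and on its arc $|e^{-t\zeta}|\le e$. It follows that $\|e^{-t\mathcal N}\|\le C$.

The operator $z^{\mathcal N}=\sum_jz^j\Pi_j$ is therefore bounded by $C$ on

$$\Omega=\{0\}\cup\{0<|z|<1:\ |\arg z|\le\tan\theta\,\log(1/|z|)\}.$$

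This set contains the disc of radius $r_0=e^{-\pi/\tan\theta}$.

**Step 3: a change of variable.**

Let $\psi(\zeta)=1-(1-\zeta)^\alpha$. We claim that $\psi$ maps the open unit disc into $\Omega$, if $\alpha>0$ is small enough in terms of $m$. A point of the image has the form $z=1-se^{i\varphi}$, with $0<s<2^\alpha$ and $|\varphi|<\alpha\pi/2$. In particular $|z|\le|1-s|+s|\varphi|$.

If $s\ge1-r_0/2$, then $|z|\le r_0$ for small $\alpha$.

If $s<1-r_0/2$, then $\operatorname{Re}z>r_0/2$, so $|\arg z|\le\pi\alpha s/r_0$. For small $\alpha$ we also have $|z|\le1-s/2$, so $\log(1/|z|)\ge s/2$. Thus $z\in\Omega$ once $2\pi\alpha/r_0\le\tan\theta$.

**Step 4: truncation.**

Expand $\psi(\zeta)^{\mathcal N}=\sum_lM_l\zeta^l$. Cauchy's estimate gives $\|M_l\|\le C$. Put

$$r=1-L^{-1/2},\qquad\rho=\psi(r)=1-L^{-\alpha/2},\qquad T_L=\sum_{l\le L}M_lr^l .$$

Then

$$\|T_L-P_\rho\|\le\frac{Cr^{L+1}}{1-r}\le C\sqrt L\,e^{-\sqrt L}.$$

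On Hermite degree $j$, the operator $T_L$ acts by the number $q_j$ obtained by truncating the Taylor series of $\psi^j$ at order $L$ and evaluating at $r$. Since $\psi(0)=0$, we have $q_j=0$ for $j>L$. The Taylor coefficients of $\psi$ are nonnegative and sum to one. Hence $0\le q_j\le\rho^j\le1$ and $\rho-q_1\le r^{L+1}$. These numbers do not depend on $d$, and the lemma follows. ∎
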